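\documentclass[amsmath,amsfonts,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\PT}{{\cal PT}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}

\title{Conservation law, Hamiltonian structure and eigenvalue quartets for amplitude-dependent Wadati potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nonlinear Schr\"odinger equations with amplitude-dependent Wadati potentials are specified by two real base functions $A(x,|\Psi|^2)$ and $B(x,|\Psi|^2)$ and a nonlinearity $F(|\Psi|^2)$. Two questions were left open when they were introduced: whether they have a dynamical conservation law, and whether the eigenvalue quartets seen numerically for the derivative nonlinearity are exact. We answer both for the entire class. Every equation of the class conserves a generalized momentum $J$. If $2A+B$ does not depend on the amplitude and $F$ is of Kerr type, then the equation is Hamiltonian and all its solitons have eigenvalue quartets, with no symmetry or integrability condition on $B$. These conditions are sharp: in every other case, adding a suitable linear Wadati potential produces a soliton with an unstable eigenvalue that has no mirror partner. For all equations of the class we also prove an instability criterion of Vakhitov--Kolokolov type, with $J$ in place of the power, and apply it to symmetry-breaking bifurcations.
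\end{abstract}

\maketitle

\section{Introduction}

A waveguide with gain and loss is not expected to behave like a conservative one. Its solitons are normally isolated, and their linear-stability spectra are symmetric only with respect to the real axis. The best known exception is provided by parity-time ($\PT$) symmetry \cite{KYZ}. Another is the nonlinear Schr\"odinger equation (NLSE) with a \textit{linear} Wadati potential \cite{Wadati},
\begin{equation}
\label{eq:lin}
i\Psi_t=-\Psi_{xx}+(-w^2+iw_x)\Psi+F(n)\Psi,\qquad n=|\Psi|^2,
\end{equation}
where the real function $w(x)$ may be asymmetric. Equation (\ref{eq:lin}) has continuous families of solitons \cite{Tsoy,KZ,NY,Yang21}, allows symmetry breaking when $w$ is even \cite{SB}, and conserves a shifted momentum \cite{integral}. For the Kerr nonlinearity, Yang and Nixon found numerically that the stability eigenvalues form quartets $(\lambda,\lambda^*,-\lambda,-\lambda^*)$ \cite{quartets}. Later computations with a cubic-quintic nonlinearity produced mirror-image solitons of opposite stability \cite{Yang19}, which indicates that the quartets are sensitive to the nonlinearity. Recent studies of Eq.~(\ref{eq:lin}) include \cite{CSH,CCFK}.

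Zezyulin \cite{Z} embedded Eq.~(\ref{eq:lin}) in the much larger class of \textit{nonlinear} Wadati potentials,
\begin{equation}
\label{eq:Z}
i\Psi_t=-\Psi_{xx}+(2AB+B^2-iB_x-iB_nn_x)\Psi-2i(A+B)\Psi_x+F(n)\Psi,
\end{equation}
where $A(x,n)$ and $B(x,n)$ are real, and $B_x$, $B_n$ are partial derivatives. For one member of the class, which has a derivative nonlinearity, he computed soliton families, a symmetry-breaking bifurcation and an eigenvalue quartet. He posed the proof of the quartet symmetry as an open problem. He also showed that the integral of \cite{integral} is no longer conserved, and found no replacement for it.

In this paper we solve both problems for the whole class (\ref{eq:Z}). A conservation law always exists, whereas the quartets single out the equations with
\begin{equation}
\label{eq:cond}
\partial_n(2A+B)\equiv0,\qquad F(n)=gn,\quad g\in\mathbb{R}.
\end{equation}
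Adding a linear Wadati potential to Eq.~(\ref{eq:Z}) means replacing $(A,B)$ by $(A+w,B-w)$. Our main result is the following: \emph{the spectra of all solitons have the quartet symmetry for every added $w$ if and only if conditions (\ref{eq:cond}) hold.} The Kerr equation of \cite{quartets} is the special case of (\ref{eq:cond}) with $B_n=0$, and the derivative model of \cite{Z} has constant $B_n$. In general, however, (\ref{eq:cond}) leaves an arbitrary function of two variables. On the other hand, it excludes the model with nonlinear dispersion proposed in \cite{Z}. We also obtain an instability criterion that holds with or without (\ref{eq:cond}).

Section~\ref{sec:model} derives the conservation law and the Hamiltonian form and gives examples. Section~\ref{sec:sol} treats solitons and their spectra, and Sec.~\ref{sec:concl} summarizes the results.

\section{Structure of the generalized model}
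\label{sec:model}

We assume that $A$, $B$, $F$ are smooth, that $F(0)=0$, and that $A$, $B$ and each of their derivatives are bounded when $n$ is bounded. The functions $A(x,0)$, $B(x,0)$ and $w(x)$ are smooth and decay exponentially together with their derivatives. Time-dependent solutions are assumed to be smooth and rapidly decaying in $x$. For complex numbers we write $a\cdot b=\RE(a^*b)$.

With $C=2A+B$, Eq.~(\ref{eq:Z}) factorizes:
\begin{equation}
\label{eq:main}
i\Psi_t=-(\partial_x+iC)q+F(n)\Psi,\qquad q=(\partial_x+iB)\Psi.
\end{equation}
Note that $\Psi\cdot q=n_x/2$. The substitution $\Psi\to\Psi e^{-i\int a(x)dx}$, with $a$ real, subtracts $a$ from both $B$ and $C$ and does not affect stability spectra.

Consider the density
\[
j=\IM(\Psi^*\Psi_x)+\int_0^nB(x,\xi)\,d\xi .
\]
Differentiation gives $j_t=\partial_x\IM(\Psi^*\Psi_t)+2\IM(\Psi_t^*q)$. When we insert $\Psi_t=iq_x-Cq-iF\Psi$ in the last term, $C$ drops out and $-(|q|^2)_x+Fn_x$ remains. Thus
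\begin{equation}
\label{eq:local}
j_t+\partial_x\left[|q|^2-G(n)-\IM(\Psi^*\Psi_t)\right]=0,\qquad G(n)=\int_0^nF(\xi)\,d\xi .
\end{equation}
Therefore \emph{every equation (\ref{eq:Z}) conserves the quantity}
\begin{equation}
\label{eq:J}
J=\int_{-\infty}^\infty\left[\IM(\Psi^*\Psi_x)+\int_0^{|\Psi|^2}B(x,\xi)\,d\xi\right]dx .
\end{equation}
The variation of $J$ in a direction $u$ is
\begin{equation}
\label{eq:dJ}
\delta J=2\int\IM(u^*q)\,dx=-2\int u\cdot iq\,dx .
\end{equation}

Suppose now that conditions (\ref{eq:cond}) hold. Then $C=C(x)$, and we can make $C=0$ by the substitution above. Define the skew-symmetric operator
\begin{equation}
\label{eq:Pi}
\Pi f=f_x-2gh\,i\Psi,\qquad h=\partial_x^{-1}(i\Psi\cdot f),\qquad
\partial_x^{-1}=\frac12\left(\int_{-\infty}^x-\int_x^\infty\right).
\end{equation}
For $f=iq$ we have $h=n/2$, so Eq.~(\ref{eq:main}) becomes
\begin{equation}
\label{eq:ham}
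\Psi_t=iq_x-ign\Psi=\Pi(iq)=\Pi\,\nabla(-J/2).
\end{equation}
The operator $\Pi$ is well known. It is Magri's second Poisson operator of the cubic NLSE \cite{Magri}, and for $g=0$ it is the Poisson operator $\partial_x$ of the derivative NLSE \cite{Kaup}. Hence \emph{under conditions (\ref{eq:cond}) the equation is Hamiltonian, with Hamiltonian $-J/2$.} The function $B$, which carries the gain and loss, enters only the Hamiltonian. This is why it can be arbitrary.

We will need the invariance of $\Pi$ under the flow, and we verify it directly. The variation of $iq$ is the symmetric operator
\[
Su=iu_x-Bu-2B_n(\Psi\cdot u)\Psi ,
\]
which satisfies, for real $h$ and complex $v$,
\begin{equation}
\label{eq:S}
S(h\,i\Psi)=-h_x\Psi-hq,\qquad i\Psi\cdot Sv=(\Psi\cdot v)_x-q\cdot v .
\end{equation}
The linearization of (\ref{eq:ham}) and its adjoint with respect to $\int u\cdot f\,dx$ are
\begin{align*}
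\cL u&=(Su)_x-ignu-2g(\Psi\cdot u)\,i\Psi,\\
\cL^\dagger f&=-Sf_x+ignf-2g(i\Psi\cdot f)\Psi .
\end{align*}
At a given instant take any smooth, rapidly decaying $f$, prescribe $f_t=-\cL^\dagger f$, and put $u=\Pi f$. The first identity in (\ref{eq:S}) gives
\[
f_t=Su-2ghq-ignf .
\]
The second, together with $i\Psi_t=-q_x+gn\Psi$, gives $(i\Psi\cdot f)_t=(\Psi\cdot f_x-q\cdot f)_x$, that is,
\[
h_t=\Psi\cdot u-q\cdot f .
\]
Substituting these expressions in $u_t=f_{xt}-2gh_t\,i\Psi-2gh\,i\Psi_t$, we find
\[
u_t-\cL u=-2g\left[(i\Psi\cdot f)\,q+(\Psi\cdot q)\,if-(q\cdot f)\,i\Psi\right].
\]
The bracket vanishes identically. By rotation and scaling it is enough to check this for $\Psi=1$, when it equals $q\IM f+if\RE q-i\RE(q^*f)=0$. Since $f$ was arbitrary,
\begin{equation}
\label{eq:inv}
\Pi_t=\cL\Pi+\Pi\cL^\dagger
\end{equation}
along every solution.

\paragraph*{Example 1.} The choice $B=-w+\sigma n$, $C=w$ gives the model studied numerically in \cite{Z}:
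\begin{equation}
\label{eq:dnls}
i\Psi_t=-\Psi_{xx}+(-w^2+iw_x)\Psi+\sigma wn\Psi+F(n)\Psi-i\sigma(n\Psi)_x .
\end{equation}
For any $F$ it conserves
\[
J=\int\left[\IM(\Psi^*\Psi_x)-w|\Psi|^2+\frac{\sigma}{2}|\Psi|^4\right]dx,
\]
which reduces to the integral of \cite{integral} at $\sigma=0$. Conditions (\ref{eq:cond}) hold for both nonlinearities used in \cite{Z}, namely $F=0$ and $F=-n$.

\paragraph*{Example 2.} More generally, $B=-w+b(x,n)$, $C=w$, $F=gn$ gives the Hamiltonian equation
\[
i\Psi_t=-\Psi_{xx}+(-w^2+iw_x)\Psi+(wb+gn)\Psi-i(b\Psi)_x .
\]
It includes saturable self-steepening, $b=\sigma n/(1+n)$, and derivative nonlinearities of any integer power. It also allows nonlinear gain and loss without any symmetry. For $b=\sigma(x)n$, the power $P=\int n\,dx$ obeys $dP/dt=\int(2w_xn-\sigma_xn^2/2)\,dx$.

\paragraph*{Example 3.} The model of \cite{Z} with the nonlinear dispersion $i\sigma n_x\Psi$ has $C=-B=w+\sigma n$. A nonlinearity of Chen--Lee--Liu type \cite{CLL} corresponds to $B=-w$, $C=w+\sigma n$. Both equations conserve $J$, but for $\sigma\neq0$ neither satisfies (\ref{eq:cond}).

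\section{Solitons and their linear-stability spectra}
\label{sec:sol}

\subsection{Continuous families and the shooting curves}
\label{sec:shoot}

For $\Psi=e^{-i\mu t}\psi(x)$, the pair $U=(\psi,q)$ solves
\begin{equation}
\label{eq:ode}
\psi_x=q-iB\psi,\qquad q_x=-iCq+(F-\mu)\psi .
\end{equation}
By a soliton we mean a nonzero solution with $\mu<0$ that tends to zero at both infinities. The flux in (\ref{eq:local}) reduces to the first integral found in \cite{Z},
\[
H=|q|^2-G(n)+\mu n .
\]

We recall the shooting argument of \cite{KZ,Z} in a form suited to our purposes. Up to a constant phase, the nonzero solutions that decay at $\pm\infty$ are
\[
U_\pm(x;s,\mu)=s\,e^{\mp\sqrt{-\mu}\,x}\left[(1,\mp\sqrt{-\mu})+o(1)\right],\qquad s>0 .
\]
They are obtained by contraction from the usual Volterra equations. They depend smoothly on the parameters, and their parameter derivatives decay exponentially.

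On these solutions $H=0$. Hence $|q|$ is determined by $n$, and $\psi$ has no zeros. Fix a matching point $x_0$ with $q(x_0)\ne0$. Then $U(x_0)$ is determined up to a phase by $n$ and $\alpha=\arg(q/\psi)$. Solitons are therefore the intersections of two curves $s\mapsto(n_\pm,\alpha_\pm)$, with $\alpha$ taken modulo $2\pi$. At an intersection we define
\begin{equation}
\label{eq:T}
T=\dot n_-\dot\alpha_+-\dot n_+\dot\alpha_- ,
\end{equation}
where the overdot denotes $s\,\partial_s$. If $T\neq0$, the implicit function theorem shows that the soliton belongs to a smooth family parameterized by $\mu$.

Writing $\Psi=e^{-i\mu t}(\psi+u)$ and linearizing, we obtain $u_t=Lu$. We regard $L$ as a real $2\times2$ matrix operator and then complexify it, extending the dot product bilinearly. It acts in $L^2$ with domain $H^2$, and it differs from $i(\partial_x^2+\mu)$ by a first-order operator with exponentially decaying coefficients. Its essential spectrum therefore consists of the two imaginary rays $|\lambda|\geq|\mu|$. The remaining spectrum consists of isolated eigenvalues of finite algebraic multiplicity $m(\lambda)=m(\lambda^*)$. The adjoint $L^\dagger$ has the same multiplicities. The corresponding generalized eigenfunctions of both operators are smooth and decay exponentially. Phase invariance gives $L(i\psi)=0$.

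\subsection{Eigenvalue quartets in the Hamiltonian case}
\label{sec:quartets}

Let us show that \emph{under conditions (\ref{eq:cond}) the spectrum of every soliton is invariant under $\lambda\to-\lambda$, and that outside the essential spectrum}
\begin{equation}
\label{eq:mult}
m(\lambda)=m(\lambda^*)=m(-\lambda)=m(-\lambda^*).
\end{equation}

On a soliton, $\Pi(t)=e^{-i\mu t}\Pi(0)e^{i\mu t}$. At $t=0$ we also have $L=\cL+i\mu$ and $L^\dagger=\cL^\dagger-i\mu$. Identity (\ref{eq:inv}) therefore becomes
\begin{equation}
\label{eq:inter}
L\Pi=-\Pi L^\dagger .
\end{equation}
Let $\lambda\neq0$ lie outside the essential spectrum, and let $(L^\dagger-\lambda)^pf=0$. Then $\Pi f$ is smooth and decays exponentially, and (\ref{eq:inter}) gives $(L+\lambda)^p\Pi f=0$.

It remains to check that $\Pi$ is injective on such $f$. Since $L(i\psi)=0$,
\[
0=\int i\psi\cdot(L^\dagger-\lambda)^pf\,dx=(-\lambda)^p\int i\psi\cdot f\,dx ,
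\]
so the function $h$ in (\ref{eq:Pi}) vanishes at both infinities. If $\Pi f=0$, then
\[
f_x=2gh\,i\psi,\qquad h_x=i\psi\cdot f .
\]
This linear system has integrable coefficients, and $(f,h)\to0$ as $x\to-\infty$. Gronwall's inequality gives $f=0$.

Thus $m(\lambda)\le m(-\lambda)$. Exchanging $\lambda$ and $-\lambda$ proves (\ref{eq:mult}). The essential spectrum is symmetric as well. In particular, the conjecture made in \cite{Z} for Eq.~(\ref{eq:dnls}) is true.

For $g=0$ the argument extends to more dimensions. Add $[-\Delta_\perp+V(x_\perp)]\Psi$ to the right-hand side of (\ref{eq:main}), where $V$ is real, smooth and bounded with its derivatives, and consider a smooth, rapidly decaying stationary mode. The new term in $L$ is skew-symmetric and commutes with $\Pi=\partial_x$, so (\ref{eq:inter}) persists. Since $\partial_x$ is injective on $H^1$, every isolated eigenvalue $\lambda$ of finite multiplicity is accompanied by the eigenvalue $-\lambda$. This contrasts with the two-dimensional computations reported in \cite{quartets}, where quartets were absent.

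\subsection{Breakdown of the quartets in all other cases}
\label{sec:converse}

Next we prove the converse. \emph{If conditions (\ref{eq:cond}) fail, then for some $w$ the equation with base functions $(A+w,B-w)$ has a soliton with a simple eigenvalue $\lambda$, $\RE\lambda>0$, such that neither $-\lambda$ nor $-\lambda^*$ belongs to the spectrum.}

The idea is to use a deep and narrow potential. It turns the nonlinear terms into a small perturbation without making the amplitude small, so they can be probed at any prescribed point $(x_*,n_*)$.

\paragraph*{Rescaling.} Put $b=B-B(x,0)$, $c=C-C(x,0)$ and $K(n)=(nF)'$. If $K=nK'$ for all $n>0$, then $K$, and hence $F$, is proportional to $n$. So one of the following cases occurs for some $n_*>0$:
\begin{itemize}
\item[(a)] $c_n(x_*,n_*)\ne0$ at some $x_*$;
\item[(b)] $c\equiv0$ and $K(n_*)\neq n_*K'(n_*)$. In this case we take $x_*=0$.
\end{itemize}
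Let $W(y)$ be real, smooth and compactly supported in $(-Y,Y)$, and set
\[
w=\tfrac12[B(x,0)-C(x,0)]+\epsilon^{-1}W(y),\qquad y=(x-x_*)/\epsilon .
\]
We remove the amplitude-independent part of $B-w$ by a phase substitution and rescale time by $\epsilon^2$. This gives
\begin{equation}
\label{eq:scaled}
i\Psi_t=-(\partial_y+2iW+i\epsilon c)(\partial_y+i\epsilon b)\Psi+\eta F(n)\Psi ,
\end{equation}
where $b$ and $c$ are evaluated at $(x_*+\epsilon y,n)$ and $\eta=\epsilon^2$. For the moment we treat $\epsilon$ and $\eta$ as independent.

\paragraph*{The linear problem.} At $\epsilon=\eta=0$ the right-hand side of (\ref{eq:scaled}) is $\cH\Psi$, where $\cH=-(\partial_y+2iW)\partial_y$. For $\kappa\geq0$ define $\alpha_\kappa(y)$ and $\nu_\kappa(y)$ by
\begin{equation}
\label{eq:pruefer}
\alpha_\kappa'=-2W-2\kappa\sin\alpha_\kappa,\qquad \nu_\kappa'=2\kappa\nu_\kappa\cos\alpha_\kappa ,
\end{equation}
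with $\alpha_\kappa=0$ and $\nu_\kappa=e^{2\kappa y}$ for $y\le-Y$. For $\kappa>0$, let $\phi_\kappa$ be the solution of $\cH\phi=-\kappa^2\phi$ that equals $e^{\kappa y}$ on the left. Substitution shows that
\[
\phi_\kappa'=\kappa e^{i\alpha_\kappa}\phi_\kappa,\qquad|\phi_\kappa|^2=\nu_\kappa .
\]
Hence $-\kappa^2$ is an eigenvalue exactly when $\Theta(\kappa):=\alpha_\kappa(Y)\equiv\pi\pmod{2\pi}$. Varying (\ref{eq:pruefer}), we get $(\nu_\kappa\delta\alpha_\kappa)'=-2\nu_\kappa(\delta W+\sin\alpha_\kappa\,\delta\kappa)$, and so
\begin{equation}
\label{eq:var}
\nu_\kappa(Y)\,\delta\Theta=-2\int\nu_\kappa\,\delta W\,dy-2I_\kappa\,\delta\kappa,\qquad
I_\kappa=\int_{-Y}^Y\nu_\kappa\sin\alpha_\kappa\,dy .
\end{equation}
At an eigenvalue, $\phi_\kappa'$ is an eigenfunction of $\cH^\dagger=-\partial_y(\partial_y+2iW)$, and $\int(\phi_\kappa')^*\phi_\kappa\,dy=-i\kappa I_\kappa$. The eigenvalue is therefore algebraically simple if $I_\kappa\neq0$.

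\paragraph*{The growth rate.} Suppose that for some $0<\kappa<1$
\begin{equation}
\label{eq:hyp}
\Theta(1)\equiv\Theta(\kappa)\equiv\pi,\qquad
\Theta\bigl(\sqrt{2-\kappa^2}\bigr)\not\equiv\pi,\qquad I_1I_\kappa\neq0 .
\end{equation}
We first continue $\phi_1$ to a soliton of (\ref{eq:scaled}). Match at $y=Y$, keep $s_-=1$, and solve for $(s_+,\mu)$. At $\epsilon=\eta=0$ we have $n_+\propto s_+^2$, $\alpha_+=\pi$ and $\alpha_-=\Theta(\sqrt{-\mu})$. The Jacobian is nonzero at $\mu=-1$ because $I_1\neq0$.

This yields a soliton, and an operator $L:H^2\to L^2$, that depend smoothly on $(\epsilon,\eta)$. Derivatives in $\epsilon$ produce powers of $y$, but these multiply exponentially decaying factors, because $b$ and $c$ vanish at $n=0$.

In the components $(u,u^*)$ the unperturbed $L$ is block diagonal. Its blocks are $-i(\cH+1)$ and the complex conjugate operator. The number $\lambda_0=-i(1-\kappa^2)$ is a simple isolated eigenvalue of the first block. It is outside the spectrum of the second, because $-(2-\kappa^2)$ is not an eigenvalue of $\cH$. By perturbation theory \cite{Kato}, a small disk centered at $\lambda_0$ contains exactly one spectral point $\lambda(\epsilon,\eta)$. It is a simple eigenvalue, depends smoothly on the parameters, and satisfies
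\[
\lambda=\lambda_0+\frac{1}{\kappa I_\kappa}\int(\phi_\kappa')^*M\phi_\kappa\,dy+O(\epsilon^2+\eta^2).
\]
Here $-iM$ is the first-order correction to the first block,
\[
Mu=-i\epsilon\left\{cu'+c_n\phi_1^*\phi_1'\,u+(\partial_y+2iW)[(nb)_nu]\right\}+\eta Ku-(\mu+1)u ,
\]
with coefficients evaluated at $x=x_*$, $n=\nu_1$.

Three terms make purely imaginary contributions to the integral. This is immediate for the terms with $cu'$ and $\mu+1$. For the term with $b$ it follows by integrating by parts and using $(\partial_y+2iW)\phi_\kappa'=\kappa^2\phi_\kappa$. The other two terms give
\begin{equation}
\label{eq:rate}
\RE\lambda=\frac{\epsilon\Gamma_a+\eta\Gamma_b}{I_\kappa}+O(\epsilon^2+\eta^2),
\end{equation}
where
\[
\Gamma_a=\int c_n(x_*,\nu_1)\,\nu_1\nu_\kappa\sin(\alpha_1-\alpha_\kappa)\,dy,\qquad
\Gamma_b=\int K(\nu_1)\,\nu_\kappa\cos\alpha_\kappa\,dy .
\]
Let $\Gamma$ stand for $\Gamma_a$ in case (a) and for $\Gamma_b$ in case (b). We need $W$ and $\kappa$ that satisfy (\ref{eq:hyp}) and $\Gamma/I_\kappa>0$.

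\paragraph*{Choice of the potential.} We begin with the limiting value $\kappa=0$. Take any smooth unit-speed plane curve $\zeta(y)=r+i\theta$ that arrives from $r=-\infty$ along the real axis and returns there along the same axis. Self-intersections are allowed, and we require $\zeta=y$ for large negative $y$. Write $\zeta'=e^{i\alpha_1}$, with $\alpha_1=0$ initially, and define
\[
W=-\alpha_1'/2-\sin\alpha_1 .
\]
This function has compact support, and $\phi_1=e^\zeta$ is an eigenfunction of $\cH$ with eigenvalue $-1$. Equations (\ref{eq:pruefer}) give $\nu_0=1$ and $\alpha_0=\alpha_1+2\theta$. Hence $\Theta(0)\equiv\Theta(1)\equiv\pi$ for large $Y$. With $n=e^{2r}$, the quantities of interest become integrals along the curve:
\begin{align*}
I_1&=\int n\,d\theta, &
I_0&=\int(\sin2\theta\,dr+\cos2\theta\,d\theta),\\
\Gamma_a&=-\int n\,c_n(x_*,n)\sin2\theta\,dy, &
\Gamma_b&=\int K(n)(\cos2\theta\,dr-\sin2\theta\,d\theta).
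\end{align*}

Consider a small counterclockwise circle centered at $r=\frac12\ln n_*$, $\theta=\pm\pi/8$. By Green's formula, its contributions to $I_1$, $I_0$ and $\Gamma_b$ are the integrals over the enclosed disk of
\[
2n,\qquad-2\cos2\theta,\qquad2(K-nK')\sin2\theta ,
\]
respectively. The first two contributions are nonzero, and so is the third in case (b). In case (a), the integrand of $\Gamma_a$ has a fixed nonzero sign on the circle. Passing from $\theta=\pi/8$ to $\theta=-\pi/8$ reverses the contribution to $\Gamma$ and preserves that to $I_0$. We select the center for which these two contributions have the same sign.

Now choose a curve that contains an arc of this circle, and insert $N$ additional full turns. Each of the four integrals is affine in $N$. For large $N$ we therefore have $I_0I_1\neq0$ and $\Gamma/I_0>0$. Fix such a curve, and let $\Theta_*=\Theta(\sqrt2)$.

It remains to pass to $\kappa>0$. Near $y=-Y$ the functions $\nu_0,\nu_1,\nu_{\sqrt2}$ equal $1,e^{2y},e^{2\sqrt2y}$, so they are linearly independent. By (\ref{eq:var}), we can add three smooth bumps to $W$ such that the Jacobian of $(\Theta(0),\Theta(1),\Theta(\sqrt2))$ with respect to their amplitudes is nonzero. For small $\kappa>0$, the implicit function theorem then gives amplitudes, tending to zero with $\kappa$, for which
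\[
\Theta(\kappa)\equiv\Theta(1)\equiv\pi,\qquad
\Theta\bigl(\sqrt{2-\kappa^2}\bigr)=\Theta_*+\kappa\not\equiv\pi .
\]
As $\kappa\to0$, the function $\nu_\kappa$ stays uniformly bounded and $\nu_1$ has a uniform exponential bound. By dominated convergence, $I_1$, $I_\kappa$ and $\Gamma$ tend to the values found above. Thus (\ref{eq:hyp}) and $\Gamma/I_\kappa>0$ hold for a small $\kappa>0$, which we now fix.

\paragraph*{End of the proof.} Restore $\eta=\epsilon^2$. In case (a), Eq.~(\ref{eq:rate}) gives $\RE\lambda>0$ for small $\epsilon>0$.

In case (b), Eq.~(\ref{eq:scaled}) with $\eta=0$ satisfies (\ref{eq:cond}). By Sec.~\ref{sec:quartets}, its only spectral point in the disk is fixed by the reflection $\lambda\to-\lambda^*$. Hence $\RE\lambda(\epsilon,0)=0$ for all small $\epsilon$, and
\[
\RE\lambda(\epsilon,\epsilon^2)=\epsilon^2\left[\Gamma_b/I_\kappa+O(\epsilon)\right]>0 .
\]
In both cases $-\lambda^*$ lies in the disk and differs from $\lambda$. It is therefore outside the spectrum, and so is its conjugate $-\lambda$. This completes the proof of the main result.

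In particular, each equation of Example~3 with $\sigma\neq0$ violates the quartet symmetry for some $w$, whatever the function $F$.

\subsection{Slope criterion for instability}
\label{sec:VK}

In conservative systems, real eigenvalues emerge at the extrema of the power $P(\mu)$ \cite{VK}. This rule fails in complex potentials, where it is replaced by a condition involving an adjoint eigenfunction \cite{NGY}. For the class (\ref{eq:Z}), an explicit rule can be restored without assuming (\ref{eq:cond}).

\emph{Let a soliton have $T\neq0$, and let $J(\mu)$ be the integral (\ref{eq:J}) along its family. Then $m(0)=2$ if $dJ/d\mu\neq0$, and $m(0)>2$ otherwise. In the first case, the number of positive real eigenvalues, counted with multiplicity, is odd if and only if}
\begin{equation}
\label{eq:VK}
T\,\frac{dJ}{d\mu}<0 .
\end{equation}
\emph{In particular, (\ref{eq:VK}) implies spectral instability.}

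We use the method of Pego and Weinstein \cite{PW}, which compares the signs of the Evans function at small and large $\lambda$. For an earlier use of the Evans function in a $\PT$-symmetric problem, see \cite{ZKK}. Let $z$ be the variation of $q$. For real $\lambda$, the equation $Lu=\lambda u$ is a real-linear system for $Z=(u,z)\in\mathbb{C}^2=\mathbb{R}^4$:
\begin{equation}
\label{eq:sys}
\begin{aligned}
u_x&=z-iBu-2iB_n(\psi\cdot u)\psi,\\
z_x&=(F-\mu-i\lambda)u-iCz+2(\psi\cdot u)(F'\psi-iC_nq).
\end{aligned}
\end{equation}
Put $k=\sqrt{-\mu-i\lambda}$ with $\RE k>0$. Let $Z_1^\pm$ and $Z_2^\pm$ be the solutions asymptotic at $\pm\infty$ to $e^{\mp kx}(1,\mp k)$ and $ie^{\mp kx}(1,\mp k)$. The Evans function is the real determinant
\[
E(\lambda)=\det(Z_1^-,Z_2^-,Z_1^+,Z_2^+)\big|_{x=x_0}.
\]
It is analytic, its zeros are the real eigenvalues, and their orders are the algebraic multiplicities \cite{AGJ,KP}. Smooth orientation-preserving changes of the two bases alter neither its sign nor these orders.

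For large $\lambda$, the system gives
\[
\partial_x\RE(k^*u^*z)=\RE k\,\bigl(|z|^2+|k|^2|u|^2\bigr)+O\bigl(|k||u|(|u|+|z|)\bigr).
\]
The right-hand side is positive for $Z\neq0$, so no nonzero solution decays at both infinities. The same is true when all $x$-dependent coefficients in (\ref{eq:sys}) are multiplied by any $\tau\in[0,1]$. At $\tau=0$ we have $E=4|k|^2$. By continuity in $\tau$, $E(\lambda)>0$ for all large $\lambda$.

At $\lambda=0$ we can take the bases $Z_1^\pm=\dot U_\pm$ and $Z_2^\pm=iU$, with the phases of $U_\pm$ matched to the soliton. They have the required orientation, and we extend them smoothly in $\lambda$. Let $U_\mu$ be the derivative along the family. At $\lambda=0$, both $\partial_\lambda Z_2^\pm$ and $-U_\mu$ solve (\ref{eq:sys}) with the source $(0,\psi)$, and both decay at $\pm\infty$. Their difference can be absorbed in a change of basis of the form $1+O(\lambda)$. Hence we may assume that
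\[
Z_2^\pm=iU-\lambda U_\mu+O(\lambda^2)
\]
uniformly on the respective half-lines.

Since $H$ is a first integral of (\ref{eq:ode}), its differential $dH(Z)=2q\cdot z-2(F-\mu)\psi\cdot u$ changes only through the term with $\lambda$ in (\ref{eq:sys}):
\[
\partial_x\,dH(Z)=-2\lambda\IM(u^*q).
\]
We integrate this over the two half-lines. The term $u=i\psi$ contributes nothing in total, because $\IM[(i\psi)^*q]=-n_x/2$. By (\ref{eq:dJ}), at $x_0$ we obtain
\[
dH(Z_2^+-Z_2^-)=-\lambda^2\frac{dJ}{d\mu}+O(\lambda^3).
\]

Subtract the second column of $E$ from the fourth. The new fourth column is $O(\lambda^2)$, so to leading order the other three can be evaluated at $\lambda=0$. With $\vartheta=\arg\psi$, the volume form of $\mathbb{C}^2$ is $\frac14\,dn\wedge d\vartheta\wedge dH\wedge d\alpha$. In the coordinates $(n,\vartheta,H,\alpha)$ the first three columns are
\[
(\dot n_-,\dot\vartheta_-,0,\dot\alpha_-),\qquad(0,1,0,0),\qquad(\dot n_+,\dot\vartheta_+,0,\dot\alpha_+).
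\]
Expanding the determinant, we arrive at
\begin{equation}
\label{eq:E}
E(\lambda)=\frac{\lambda^2}{4}\,T\,\frac{dJ}{d\mu}+O(\lambda^3).
\end{equation}
Together with the positivity of $E$ at large $\lambda$, this proves the criterion.

\subsection{Symmetry breaking in the $\PT$-symmetric case}

Finally, let $A$ and $B$ be even in $x$, and take $x_0=0$. The transformation $(\psi,q)\to(\psi^*(-x),-q^*(-x))$ shows that the shooting curves are mirror images: $n_+(s)=n_-(s)$ and $\alpha_+(s)=\pi-\alpha_-(s)$.

Consider a $\PT$-symmetric soliton at $\mu=\mu_c$ with $q(0)\neq0$ and $\dot\alpha_-\neq0$. It has $\alpha=\alpha_c=\pm\pi/2$. With $\beta=\alpha-\alpha_c$, the two curves are locally the graphs $n=R(\beta,\mu)$ and $n=R(-\beta,\mu)$. Nearby solitons are the solutions of
\begin{equation}
\label{eq:pitch}
R(\beta,\mu)-R(-\beta,\mu)=0 .
\end{equation}
The root $\beta=0$ is the symmetric family, and on it $T=-2R_\beta\dot\alpha_-^2$.

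Suppose that $R_\beta=0$ and $R_{\beta\mu}\neq0$ at $(0,\mu_c)$. Dividing (\ref{eq:pitch}) by $\beta$ and applying the implicit function theorem, we obtain a second branch $\mu=\mu(\beta)$, which is even in $\beta$. For $\beta\ne0$ its solitons have $s_-\neq s_+$, so they are asymmetric. On the symmetric family, $T$ changes sign at $\mu_c$. Hence, by Sec.~\ref{sec:VK}, \emph{if $dJ/d\mu\neq0$ at $\mu_c$, the symmetric family has a positive eigenvalue on at least one side of the bifurcation.} This is the type of instability observed numerically in \cite{SB,Z}.

The solitons with parameters $\beta$ and $-\beta$ are related by the $\PT$ transformation, which reverses the sign of the spectrum. By Sec.~\ref{sec:quartets}, \emph{under conditions (\ref{eq:cond}) their spectra coincide.} The opposite stability found in \cite{Yang19} is therefore impossible for every equation of Example~2.

\section{Conclusion}
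\label{sec:concl}

We have determined which dynamical properties of linear Wadati potentials survive when the base functions depend on the amplitude. The conserved momentum always survives, in the form (\ref{eq:J}). Its slope along a soliton family, combined with the orientation of the shooting curves, gives the parity of the number of real unstable eigenvalues. The quartet symmetry survives for all added linear Wadati potentials exactly under conditions (\ref{eq:cond}). The equations so selected are Hamiltonian and contain an arbitrary function of the coordinate and the amplitude. They include the derivative model of \cite{Z}, saturable self-steepening, and asymmetric nonlinear gain and loss.

The converse statement asserts the existence of a potential for which the quartets fail. Particular solitons of the remaining equations, such as $\PT$-symmetric ones, can still have them. All our stability statements are spectral. Since $J$ is not sign-definite, the Hamiltonian form does not by itself settle nonlinear stability, which we have not addressed.

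\end{document}
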